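# A Direct Proof of the Continuous Random Dictatorship Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A social decision scheme (SDS) selects a lottery over $m$ alternatives from the voters' rankings. Brandt, Lederer, and Romen proved a continuous version of Gibbard's random dictatorship theorem: if a strategyproof SDS never gives a Pareto-dominated alternative more than $\frac{1-\epsilon}{m}$ probability, it contains a random dictatorship of weight at least $\epsilon$. Their proof decomposes the SDS into unilaterals and duples and symmetrizes it twice over auxiliary electorates. We give a short proof that needs neither step. It considers $m$ unanimous profiles that are cyclic shifts of each other, changes one voter at a time, and bounds each change by a telescoping sum. We also prove the equality case and their two theorems on Condorcet winners. Everything is derived from the definition of strategyproofness.

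**Keywords:** randomized social choice; strategyproofness; random dictatorship; *ex post* efficiency; Condorcet winners

## 1 Introduction

When a group of agents chooses among several options by voting, its members may gain by misreporting their preferences. Gibbard [5] and Satterthwaite [8] showed that a deterministic rule with at least three possible outcomes can prevent this only by being dictatorial. Gibbard [6] then turned to *social decision schemes* (SDSs), which return lotteries. He proved that every strategyproof SDS is a mixture of *unilaterals*, which listen to one voter, and *duples*, which choose between two fixed alternatives. It follows that a strategyproof SDS that never selects Pareto-dominated alternatives is a random dictatorship. This corollary has been reproved several times [e.g., 3, 9, 10], and Farace [4] recently gave a short proof of the decomposition itself. Barberà [1] described the strategyproof SDSs that are anonymous and neutral.

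Brandt, Lederer, and Romen [2] asked what happens when efficiency and respect for majorities are only required approximately. Suppose that a strategyproof SDS for $n$ voters and $m$ alternatives gives Condorcet winners probability at least $\alpha$ and Pareto-dominated alternatives probability at most $\beta$. Let $\gamma$ be the largest weight of a random dictatorship that can be split off so that the remainder is strategyproof. They proved the following.

- If $m,n\ge3$, then $\alpha\le 2/m$. Among anonymous and neutral SDSs, only the randomized Copeland rule attains equality.
- If $m\ge3$, then $\gamma\ge1-m\beta$. Among anonymous and neutral SDSs with $m\ge4$, only mixtures of the uniform random dictatorship and the uniform lottery attain equality.
- If $m\ge4$ and $n\ge5$, then $\beta\ge\frac{m-2}{m-1}\alpha$. Among anonymous and neutral SDSs, only mixtures of the uniform random dictatorship and the randomized Copeland rule attain equality.

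The second statement is the *continuous random dictatorship theorem*, and it is by far the hardest. The obstacle is that averaging an SDS over relabelings can increase $\gamma$, so one cannot assume anonymity and neutrality. The proof in [2, Lemmas 5–8] starts from Gibbard's decomposition and bounds duples and unilaterals separately. The unilateral case needs an auxiliary SDS for $\binom m2$ voters, and combining the cases needs another one for $m!\,n$ voters. Farace's work shortens the proof of the decomposition but does not address these later steps.

Our contribution is to replace this entire chain, including the decomposition, by one inequality (Lemma 4). Its proof works on the given SDS and uses only elementary facts about swapping adjacent alternatives.

We prove all three statements in full. For the first and third, we follow the strategy of [2], with one construction in place of their case-by-case profiles. The preliminary facts in Section 2 are known and are credited there. Changing voters one at a time and using cyclic profiles are familiar devices from proofs of Arrow's theorem [e.g., 7].

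## 2 The model

Let $N=\{1,\dots,n\}$ be the set of voters and $A$ a set of $m$ alternatives. A *profile* $R$ specifies a strict ranking $\succ_i$ of $A$ for each voter $i$. We write $U_i(R,x)=\{y: y\succ_i x\}$ for the set above $x$, $r_i(R,x)=|U_i(R,x)|+1$ for the rank of $x$, and $n_{xy}(R)$ for the number of voters with $x\succ_i y$.

An *SDS* $f$ assigns a lottery over $A$ to each profile, and $f(R,x)$ is the probability of $x$. It is *anonymous* if permuting the voters does not change the lottery. It is *neutral* if permuting the alternatives permutes the lottery accordingly.

The *dictatorship* $d_i$ selects voter $i$'s first choice, and a *random dictatorship* is a convex combination of $d_1,\dots,d_n$. We write $f_{RD}=\frac1n\sum_i d_i$, and $f_U$ for the SDS that always returns the uniform lottery. The *Copeland score* of $x$ counts $1$ for each $y\neq x$ with $n_{xy}(R)>n/2$ and $\frac12$ for each $y\ne x$ with $n_{xy}(R)=n/2$. The *randomized Copeland rule* $f_C$ divides these scores by $\binom m2$.

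### 2.1 Strategyproofness and Transfers

A *top segment* of a ranking is the set of its $k$ best alternatives, for some $k\ge0$. An SDS is *strategyproof* if no voter can, by changing only their own report, increase the total probability of a top segment of their true ranking. Mixtures of strategyproof SDSs are clearly strategyproof.

A *swap* exchanges two adjacent alternatives in one voter's ranking. An SDS is *localized* if a swap never changes the probability of any third alternative. It is *non-perverse* if a swap never lowers the probability of the alternative that moves up. The following is the elementary one of Gibbard's two characterizations. Like the other facts in this section, it is proved in the appendix.

**Theorem 1 (Gibbard [6]).** *An SDS is strategyproof exactly when it is localized and non-perverse.*

Let $f$ be strategyproof. For $U\subseteq A\setminus\{x\}$, let $f_i^R(x\mid U)$ be the probability of $x$ when voter $i$ ranks exactly the set $U$ above $x$ and all others vote as in $R$. This is well defined by localizedness. For distinct $x,y\notin U$, define the *transfer*

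$$t_i^R(x,y\mid U)=f_i^R(x\mid U)-f_i^R(x\mid U\cup\{y\}).$$

This is what $x$ loses when voter $i$ swaps it below $y$, directly beneath $U$. The next lemma goes back to Gibbard [6]; for part (iii), see also Farace [4, Lemma 1].

**Lemma 1.** *Let $f$ be strategyproof.*

*(i) If $U_j(R,x)\subseteq U_j(R',x)$ for all $j\in N$, then $f(R,x)\ge f(R',x)$.*

*(ii) $t_i^R(x,y\mid U)=t_i^R(y,x\mid U)\ge0$.*

*(iii) $t_i^R(x,y\mid U)$ depends on $R$ only through how the voters $j\ne i$ compare $x$ and $y$.*

We denote the smallest transfer at the top of voter $i$'s ranking by

$$\gamma_i=\min_{R,\;x\ne y}t_i^R(x,y\mid\emptyset).$$

For anonymous and neutral SDSs, Lemma 1 quickly yields Barberà's representation. We state it with a convenient normalization. It is not used for the inequality $\gamma\ge1-m\beta$.

**Theorem 2 (Barberà [1]).** *Let $m\ge3$, and let $f$ be anonymous, neutral, and strategyproof. There are numbers $a_1\ge\dots\ge a_m\ge0$ and $0=b_0\le\dots\le b_n$, with $b_s+b_{n-s}=b_n$ for all $s$ and $a_1-a_2=\gamma_i$ for all $i$, such that*

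$$f(R,x)=\sum_{i\in N}a_{r_i(R,x)}+\sum_{y\ne x}b_{n_{xy}(R)}. \tag{1}$$

Summing (1) over $x$ gives

$$n\sum_{k=1}^m a_k+\binom m2 b_n=1. \tag{2}$$

### 2.2 The Relaxed Axioms

An alternative $x$ is a *Condorcet winner* if $n_{xy}(R)>n/2$ for all $y\ne x$. It is *Pareto-dominated* if some $y$ is ranked above it by every voter. Following [2], we call an SDS $f$

- *$\alpha$-Condorcet-consistent* if Condorcet winners always receive probability at least $\alpha$;
- *$\beta$-ex post efficient* if Pareto-dominated alternatives always receive probability at most $\beta$;
- *$\gamma$-randomly dictatorial* if $\gamma$ is the largest number in $[0,1]$ such that $f=\gamma d+(1-\gamma)g$ for a random dictatorship $d$ and a strategyproof SDS $g$.

The last parameter can be read off from the transfers, as observed in [2, Lemma 1].

**Lemma 2.** *A strategyproof SDS is $\gamma$-randomly dictatorial for $\gamma=\sum_{i\in N}\gamma_i$.*

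The *symmetrization* of $f$ is its average over all relabelings of the voters and the alternatives. It is anonymous and neutral. It inherits strategyproofness, $\alpha$-Condorcet-consistency, and $\beta$-*ex post* efficiency from $f$, because relabeling and mixing preserve each of these properties.

## 3 Results

We take the three theorems in the order of [2]. The main argument is Lemma 4, which depends only on Lemma 1 and can be read first.

### 3.1 $\alpha$-Condorcet-consistency

Let $m,n\ge3$ and $q=\lfloor\frac{n-1}2\rfloor\ge1$, so that $n-q$ is the smallest strict majority. If $b_{n-q}=b_n$ in Theorem 2, then $b_s=b_n$ for $s>n/2$, $b_s=0$ for $s<n/2$, and $b_{n/2}=b_n/2$ for even $n$. In this case, the second sum in (1) is $b_n$ times the Copeland score.

The following lemma supplies all the profiles with Condorcet winners that we need.

**Lemma 3.** *Let $f$ be as in Theorem 2 and $\alpha$-Condorcet-consistent. If $u_1,\dots,u_n\in\{0,\dots,m-1\}$ satisfy $\sum_i u_i\le q(m-1)$, then*

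$$\alpha\le\sum_{i\in N}a_{u_i+1}+(m-1)b_{n-q}.$$

*Proof.* Increasing some $u_i$ cannot increase the right-hand side, so we may assume that $\sum_iu_i=q(m-1)$. Fix $x$, and write a fixed list of $A\setminus\{x\}$ down $q$ times in a row. Cut this sequence into consecutive blocks of lengths $u_1,\dots,u_n$. No block contains a repetition. Let voter $i$ rank exactly the $i$-th block above $x$. Then $n_{xy}=n-q$ for all $y\ne x$, so $x$ is a Condorcet winner, and (1) gives the bound. ∎

**Theorem 3 ([2, Theorem 4]).** *Let $n\ge3$. If a strategyproof SDS is $\alpha$-Condorcet-consistent, then $\alpha\le2/m$. For $m\ge3$, the only anonymous, neutral, and strategyproof SDS that is $\frac2m$-Condorcet-consistent is $f_C$.*

*Proof.* The bound is trivial for $m\le2$, so let $m\ge3$. The rule $f_C$ is anonymous and neutral, it is strategyproof by Theorem 1, and it gives a Condorcet winner $(m-1)/\binom m2=2/m$. By symmetrization, it remains to show that an anonymous, neutral, and strategyproof $f$ has $\alpha\le2/m$, with equality only if $f=f_C$.

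Put $\lambda=n\sum_ka_k$ and $h=\lceil m/2\rceil$. For each $k\in\{1,\dots,h\}$, give $u_i=k-1$ to $\lceil n/2\rceil$ voters and $u_i=h-k$ to the others. Since $\lceil n/2\rceil=q+1\le2q$, we have $\sum_iu_i\le2q(h-1)$. This bound equals $q(m-1)$ for odd $m$. For even $m$ it equals $q(m-2)$, and we use the slack to increase $u_1$ by one.

As $k$ varies, each $u_i+1$ runs through $1,\dots,h$, except that $u_1+1$ runs through $2,\dots,h+1$ when $m$ is even. Averaging Lemma 3 over $k$ thus gives $\alpha\le P+(m-1)b_{n-q}$, where

$$P=\frac nh\sum_{k\le h}a_k\le\frac{2\lambda}{m+1}\qquad\text{for odd }m,$$

$$P=\frac1h\Big(n\sum_{k\le h}a_k+a_{h+1}-a_1\Big)\le\frac{2(\lambda-a_1)}m\qquad\text{for even }m.$$

In both cases $P\le2\lambda/m$, strictly unless all $a_k$ vanish. By (2),

$$(m-1)b_{n-q}\le(m-1)b_n=\tfrac2m(1-\lambda).$$

Hence $\alpha\le2/m$. Equality forces all $a_k$ to vanish and $b_{n-q}=b_n$, which means that $f=f_C$. ∎

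### 3.2 $\beta$-*ex post* Efficiency

Let $m\ge3$. Identify $A$ with the integers modulo $m$ in any way, and let $L^x$ be the cyclic ranking

$$x\succ x+1\succ\dots\succ x-1.$$

If all voters report $L^{x-1}$, then $x$ is Pareto-dominated by $x-1$. We show that these $m$ dominated alternatives together receive at least $1-\sum_i\gamma_i$.

The idea is to turn the $m$ unanimous profiles, voter by voter, into one common profile, where the $m$ probabilities add up to $1$. When voter $i$ is changed, only one alternative can gain probability. The losses of the others offset all of this gain except at most $\gamma_i$.

**Lemma 4.** *If $m\ge3$, every strategyproof SDS $f$ satisfies*

$$\sum_{x\in A}f\big((L^{x-1},\dots,L^{x-1}),\,x\big)\ \ge\ 1-\sum_{i\in N}\gamma_i. \tag{3}$$

*Proof.* For each voter $i$, choose a pair $y_i,z_i$ and a profile that attain the minimum $\gamma_i$. By Lemma 1(ii), the order of the pair does not matter. Since $m\ge3$, we can therefore assume that $z_i\ne y_i-1$. For $0\le i\le n$ and $x\in A$, define

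$$R^{i,x}=(L^{y_1},\dots,L^{y_i},L^{x-1},\dots,L^{x-1}),\qquad S_i=\sum_{x\in A}f(R^{i,x},x).$$

Then $S_0$ is the left-hand side of (3), and $S_n=1$ because $R^{n,x}$ does not depend on $x$. It suffices to prove that $S_i-S_{i-1}\le\gamma_i$.

Fix $i$ and rotate the labels so that $y_i=0$ and $z:=z_i\in\{1,\dots,m-2\}$. Write $P^x=R^{i,x}$ and $D_x=f(R^{i,x},x)-f(R^{i-1,x},x)$. The two profiles in $D_x$ differ only in voter $i$. The set that this voter ranks above $x$ changes from $\{x-1\}$ to $\{0,\dots,x-1\}$ for $x\ge1$, and from $\{m-1\}$ to $\emptyset$ for $x=0$. Lemma 1(i) gives

$$
\begin{aligned}
D_0&=t_i^{P^0}(0,m-1\mid\emptyset),\\
D_x&\le0 &&\text{for }1\le x\le z,\\
D_x&\le f_i^{P^x}(x\mid\{0,x-1\})-f_i^{P^x}(x\mid\{x-1\})=-t_i^{P^x}(x,0\mid\{x-1\}) &&\text{for }z<x\le m-1.
\end{aligned}
$$

All these transfers involve the alternative $0$, which allows us to evaluate them in a single profile. Choose a profile $Q$ in which each voter $j\ne i$

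- compares $0$ with $z$ as in the profile chosen for $\gamma_i$, and
- compares $0$ with $x$ as in $P^x$, for every $x$ with $z<x\le m-1$.

Such a $Q$ exists because a voter can rank any set of other alternatives above $0$.

The voters $j\ne i$ also compare $0$ with $m-1$ in $Q$ as they do in $P^0$. Indeed, those with $j<i$ vote identically in $P^0$ and $P^{m-1}$. Those with $j>i$ report $L^{m-1}$ and $L^{m-2}$, respectively, and both rankings put $m-1$ above $0$.

By Lemma 1(ii) and (iii), each transfer above can now be computed in $Q$ as a loss of the alternative $0$. With $\varphi(U)=f_i^Q(0\mid U)$, we obtain

$$
\begin{aligned}
S_i-S_{i-1}=\sum_{x\in A}D_x
&\le\varphi(\emptyset)-\varphi(\{m-1\})+\sum_{x=z+1}^{m-1}\big(\varphi(\{x-1,x\})-\varphi(\{x-1\})\big)\\
&\le\varphi(\emptyset)-\varphi(\{m-1\})+\sum_{x=z+1}^{m-1}\big(\varphi(\{x\})-\varphi(\{x-1\})\big)\\
&=\varphi(\emptyset)-\varphi(\{z\})\\
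&=\gamma_i.
\end{aligned}
$$

The second inequality is Lemma 1(i). The last equality follows from Lemma 1(iii) and the choice of $Q$. ∎

The continuous random dictatorship theorem follows at once.

**Theorem 4 ([2, Theorem 5]).** *Let $m\ge3$ and $\epsilon\in[0,1]$, and let $f$ be strategyproof and $\frac{1-\epsilon}m$-ex post efficient. Then $f$ is $\gamma$-randomly dictatorial for some $\gamma\ge\epsilon$. If, in addition, $\gamma=\epsilon$, $m\ge4$, and $f$ is anonymous and neutral, then $f=\epsilon f_{RD}+(1-\epsilon)f_U$.*

*Proof.* **Claim 1: $\gamma\ge\epsilon$.** Each of the $m$ terms on the left of (3) is at most $\frac{1-\epsilon}m$. By Lemma 2, the right-hand side is $1-\gamma$. Hence $1-\epsilon\ge1-\gamma$.

**Claim 2: the equality case.** By (1), the second alternative of a unanimous profile receives $na_2+(m-2)b_n$. Every $\beta$-*ex post* efficient SDS of the form (1) therefore satisfies

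$$na_2+(m-2)b_n\le\beta. \tag{4}$$

Lemma 2 and Theorem 2 give $\gamma=n(a_1-a_2)$. Using (2), and then (4) with $\beta=\frac{1-\gamma}m$, we get

$$1-\gamma=n(2a_2+a_3+\dots+a_m)+\binom m2b_n\ \le\ mna_2+m(m-2)b_n\ \le\ 1-\gamma.$$

Both inequalities are thus tight. Since $\binom m2<m(m-2)$ for $m\ge4$, this forces $b_n=0$ and $a_2=\dots=a_m=\frac{1-\gamma}{mn}$. Now (1) reads $f=\gamma f_{RD}+(1-\gamma)f_U$. ∎

**Remark 1.** The case $\epsilon=1$ is Gibbard's random dictatorship theorem. Lemma 4 also gives slightly more than Claim 1: the efficiency bound is only needed on average over $m$ unanimous profiles, and any cyclic order of $A$ may be used.

**Remark 2.** The telescoping step is borrowed from information theory. With the other voters fixed, the probability of a top segment is a monotone submodular function of that segment, like an entropy. Transfers then play the role of conditional mutual informations $I$. The step iterates the standard inequality $I(X;Z)\le I(X;Y)+I(X;Z\mid Y)$ along the cycle.

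The last theorem combines (4) with Lemma 3. The calculation is that of [2].

**Theorem 5 ([2, Theorem 6]).** *Let $m\ge4$ and $n\ge5$. If a strategyproof SDS is $\alpha$-Condorcet-consistent and $\beta$-ex post efficient, then $\beta\ge\frac{m-2}{m-1}\alpha$. If equality holds and the SDS is anonymous and neutral, it is a mixture of $f_{RD}$ and $f_C$.*

*Proof.* For the inequality, symmetrization lets us assume anonymity and neutrality. Since $q\ge2$, we have $n\le2q+2\le3q\le q(m-1)$. So Lemma 3 applies with all $u_i=1$, and together with (4) it yields

$$\frac{m-2}{m-1}\alpha\ \le\ \frac{m-2}{m-1}na_2+(m-2)b_{n-q}\ \le\ na_2+(m-2)b_n\ \le\ \beta.$$

Equality forces $a_2=0$ and $b_{n-q}=b_n$. Then (1) reads $f=na_1f_{RD}+\binom m2b_nf_C$, and the two weights sum to $1$ by (2). ∎

## 4 Conclusion

We have reproved the three theorems of Brandt, Lederer, and Romen from first principles. The continuous random dictatorship theorem reduces to inequality (3), whose proof uses two features of transfers. A transfer depends on the other voters only through one pairwise comparison, and all comparisons with a fixed alternative can be prescribed independently. A single cycle of alternatives serves all voters at once, whichever pairs attain their smallest transfers. This is why neither a decomposition nor a symmetrization is needed.

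## Appendix: Omitted Proofs

Any ranking can be *sorted* into any other by swaps that exchange each pair on which the two disagree exactly once, and no other pair. To do so, repeatedly swap an adjacent pair that is not yet in the target order.

**Proof of Theorem 1.** Let $f$ be strategyproof, and let a voter swap $x$ below $y$, directly beneath the set $U$. Every top segment other than $U\cup\{x\}$ is also a top segment after the swap. Strategyproofness, applied in both directions, shows that its probability is unchanged. Each alternative other than $x$ and $y$ is the difference of two such segments, so $f$ is localized. The probability of $U\cup\{x\}$ cannot increase, so $x$ does not gain and $y$ does not lose.

Conversely, let $f$ be localized and non-perverse, and sort a voter's true ranking into a false one. Each swap can only move probability from an alternative to one that the voter truly likes less. Hence no true top segment gains probability. ∎

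**Proof of Lemma 1.** (i) Sort $R$ into $R'$, voter by voter. Every swap that involves $x$ moves it down, and the other swaps do not affect its probability.

(ii) Let voter $i$ swap $x$ below $y$, directly beneath $U$. Then $x$ loses $t_i^R(x,y\mid U)$ and $y$ gains $t_i^R(y,x\mid U)$. These amounts are equal by localizedness and nonnegative by non-perversity.

(iii) By sorting, it suffices to consider one swap, by a voter $j\ne i$, of a pair other than $\{x,y\}$. If the swap does not involve $x$, localizedness shows that $t_i^R(x,y\mid U)$ is unchanged. Otherwise it does not involve $y$, so $t_i^R(y,x\mid U)$ is unchanged, and (ii) applies. ∎

**Proof of Lemma 2.** The dictatorship $d_i$ reacts only to a swap of voter $i$'s top two alternatives, and then it transfers probability $1$. Suppose that $f=\sum_i\lambda_id_i+(1-\sum_i\lambda_i)g$ is a convex combination with $g$ strategyproof. Then every top transfer of voter $i$ is at least $\lambda_i$, so $\sum_i\lambda_i\le\sum_i\gamma_i$.

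Conversely, put $\gamma=\sum_i\gamma_i$ and $h=f-\sum_i\gamma_id_i$. By the definition of $\gamma_i$, the function $h$ is localized and non-perverse. Moving $x$ to the bottom of every ranking turns $R$ into a profile $R'$ with

$$h(R,x)\ge h(R',x)=f(R',x)\ge0.$$

Moreover, $\sum_xh(R,x)=1-\gamma$. Hence $\gamma\le1$ and $h=(1-\gamma)g$ for an SDS $g$ that is strategyproof by Theorem 1. If $\gamma=1$, then $h=0$ and any strategyproof $g$ will do. ∎

**Proof of Theorem 2.** We split each transfer into a positional part and a pairwise part, as Farace [4, Lemma 1(b)] does for general SDSs.

By Lemma 1(iii), anonymity, and neutrality, $t_i^R(x,y\mid U)$ depends only on $k=|U|+1$ and on the number $s$ of voters $j\ne i$ who prefer $x$ to $y$. Call it $t(k,s)$, where $1\le k\le m-1$ and $0\le s\le n-1$. Lemma 1(ii) gives $t(k,s)=t(k,n-1-s)\ge0$.

For $k\le m-2$, take distinct $x,y,z$ outside a set $U$ of size $k-1$. Choose $R$ so that $s$ of the voters $j\ne i$ prefer $x$ to $y$ and $s'$ of them prefer $x$ to $z$. Adding $y$ and $z$ to $U$ in either order gives

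$$t(k,s)+t(k+1,s')=f_i^R(x\mid U)-f_i^R(x\mid U\cup\{y,z\})=t(k,s')+t(k+1,s).$$

Thus $t(k,s)-t(k,s')$ does not depend on $k$. Let $s^*$ minimize $t(1,\cdot)$, and put $v_s=t(1,s)-t(1,s^*)\ge0$. Then $t(k,s)=t(k,s^*)+v_s$ and $v_s=v_{n-1-s}$.

Let $c$ be the probability of an alternative that everyone ranks last. It is well defined by Lemma 1(i) and neutrality. Set

$$a_k=\frac cn+\sum_{\ell=k}^{m-1}t(\ell,s^*),\qquad b_s=\sum_{\ell=0}^{s-1}v_\ell.$$

These numbers are nonnegative and monotone as required. They satisfy $b_0=0$, $b_s+b_{n-s}=b_n$, and $a_1-a_2=t(1,s^*)=\gamma_i$.

Equation (1) holds when everyone ranks $x$ last. Suppose that a voter raises $x$ from rank $k+1$ to rank $k$, past an alternative $y$, while $s$ other voters prefer $x$ to $y$. Then both sides of (1) increase by $t(k,s^*)+v_s$. Every profile arises by such swaps from one in which everyone ranks $x$ last, so (1) always holds. ∎
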